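# Assessing Sensitivity to Many Omitted Variables: One Normal Confounder Is the Worst Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analyses for unconfoundedness often assume that all bias comes from one normal unobservable that enters a logit or probit equation linearly. This paper shows that these assumptions are essentially without loss of generality when the omitted variables are individually weak. We allow any number of omitted variables, with any distributions and interactions. We restrict only their total strength and the largest effect $c$ of any one of them. As $c\to0$ with total strength fixed, the sharp nonparametric bounds on average and quantile treatment effects converge to the bounds from a model with one normal confounder. For independent omitted variables this holds for all standard link functions. The error is of order $c\log^2(1/c)$, which is optimal up to the logarithms. For arbitrarily dependent omitted variables it holds for the probit link, and the limit is the Gaussian copula selection model. With a logit outcome link, the limiting bounds admit root-$n$ bootstrap inference with nonparametric first steps, uniformly in the sensitivity parameters.

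## 1 Introduction

Most observational estimates of treatment effects rest on unconfoundedness: given the observed covariates, treatment is as good as randomly assigned. The data cannot confirm this. Researchers therefore ask how far their conclusions would move if some confounders had been left out.

The classical way to answer is to add one hypothetical confounder to a parametric model and vary its coefficients. Masten, Poirier, and Zhang (2020) point out that the answer may then depend on assumptions that the baseline analysis never needed. Why should there be only one omitted variable, with a known distribution and a linear effect? They instead estimate the nonparametric bounds that Masten and Poirier (2018) derive under conditional $c$-dependence. That approach has two costs. Its parameter describes all unobservables together, while the benchmarks used to calibrate it describe one covariate at a time. Its bounds are also not smooth, so their inference uses parametric first steps, trimming, and a non-standard bootstrap.

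This paper answers their question when confounding is spread over many omitted variables, none of them dominant. The confounding may be strong in total. We show that *the model with one normal confounder gives the sharp nonparametric bounds*, up to an error that vanishes with the largest individual effect.

Theorem 1 covers omitted variables that are independent given the covariates. Their strength is the root sum of squares of their leave-one-out effects, on a logit, probit, linear, or other scale. This number becomes the coefficient on the normal confounder. Theorem 2 allows arbitrary dependence and measures strength by sequential partial $R^2$'s on the probit scale. It gives a nonparametric justification for sensitivity analysis with the bivariate probit model.

These are not central limit theorems. The selection index may be any sufficiently insensitive function of the omitted variables, and it need not be close to normal. The normal model appears because it is the extreme case.

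The limiting bounds are also easy to estimate. With a logit outcome link, Theorem 3 gives Gaussian inference with nonparametric first steps and no trimming, jointly over outcome levels and sensitivity parameters.

Section 2 defines the model and the bounds. Section 3 gives the main results, section 4 treats inference, and section 5 discusses what remains open. All proofs are in the appendices.

### Related Literature

Rosenbaum and Rubin (1983) and Imbens (2003) use a parametric model with a binary confounder. Copas and Li (1997) and Altonji, Elder, and Taber (2005) use normal unobservables, and Balgi, Peña, and Daoud (2022) assume a Gaussian copula. Zhang and Tchetgen Tchetgen (2022) free the distribution of the confounder but keep parametric equations. Jun and Zincenko (2026) assume finitely many latent types. We derive the normal model from assumptions on strength alone.

Nonparametric analyses include Tan (2006), Dorn and Guo (2023), Dorn, Guo, and Kallus (2025), and Masten, Poirier, and Ren (2025), who bound the range of the latent propensity score. Chernozhukov et al. (2021) give a nonparametric version of the partial $R^2$ bias formula. These papers restrict the omitted variables as a block, so their bounds do not use the fact that each one is weak.

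Our methods come from probability theory. For normal omitted variables and Lipschitz indices, the comparison behind Theorem 1 is the Gaussian isoperimetric inequality (Borell 1975; Sudakov and Tsirelson 1978). Lemma 1 adapts the induction of Bobkov (1997) and Bobkov and Götze (1999). The main technical step is Lemma 2, a multiscale argument that turns Lemma 1 into a nearly optimal error bound. The principle that problems with small influences have Gaussian extremes is familiar from Mossel, O'Donnell, and Oleszkiewicz (2010).

Theorem 2 combines Lindeberg's method for martingales (Bolthausen 1982) with the use of the Gaussian copula as a potential function (De, Mossel, and Neeman 2016). Its closest relatives are the composition limit theorems of differential privacy (Dong, Roth, and Su 2022; Tran et al. 2026), which concern a log-likelihood ratio.

## 2 Population Bounds on Treatment Effects

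### Model

Let $X\in\{0,1\}$ be the treatment, $Y_0,Y_1$ the potential outcomes, $Y=Y_X$ the observed outcome, and $W$ the covariates. Write
$$p_{x|w}=\mathbb P(X=x\mid W=w),\qquad F_{x|w}(y)=\mathbb P(Y\le y\mid X=x,W=w).$$
The omitted variables are $U=(U_1,\dots,U_K)$. Each lies in a standard Borel space, and $K$ is finite but unrestricted. A *data generating process* (DGP) is a distribution of $(Y_0,Y_1,X,W,U)$ that reproduces the distribution of $(Y,X,W)$.

**Assumption A1.** $X\perp Y_x\mid W,U$ for $x\in\{0,1\}$, and $0<p_{1|w}<1$ for all $w$.

We argue conditionally on $W=w$ and usually suppress it. Define
$$\pi_x=\mathbb P(X=x\mid W=w,U),\qquad m_{x,y}=\mathbb P(Y_x\le y\mid W=w,U).$$
Under A1,
$$\mathbb E\pi_x=p_{x|w},\qquad \mathbb E[\pi_xm_{x,y}]=p_{x|w}F_{x|w}(y),\qquad \mathbb E m_{x,y}=F_{Y_x|W}(y\mid w).\tag{1}$$
The first two quantities are observed. We want to bound the third.

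### Sensitivity Analysis: Diffuse Confounding

A *link* is a 1-Lipschitz cdf that is symmetric about zero. Examples are the logistic cdf, the normal cdf $\Phi$ with density $\phi$, and the linear link, which is the uniform cdf on $[-1/2,1/2]$. Fix a treatment link $L$ and a strictly increasing outcome link $H$. The sensitivity parameters are $\sigma\in[0,\infty)$ for treatment, $\nu\in[0,\infty]$ for outcomes, and $c>0$.

**Definition 1.** A function $f$ of $U$ is *$(\sigma,c)$-diffuse* if changing one argument changes $f$ by at most $c$, and
$$\sum_{k=1}^K\operatorname{var}(f\mid U_{-k})\le\sigma^2\quad\text{almost surely}.$$
A probability is $(\sigma,c)$-diffuse *on the scale $L$* if it is constant or equals $L(f)$ for such an $f$.

**Assumption A2** (Independent omitted variables). Given $W=w$, the $U_k$ are independent and $\pi_1$ is $(\sigma,c)$-diffuse on the scale $L$. If $\nu<\infty$, every $m_{x,y}$ is $(\nu,c)$-diffuse on the scale $H$.

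Setting $\nu=\infty$ leaves outcomes unrestricted. A2 imposes no functional form. Any $f$ that moves by at most $2\sigma/\sqrt K\le c$ in each argument qualifies, such as a maximum of many different linear indices with this property. The distribution of $U$ may depend on $w$ in any way.

Leave-one-out effects say little when the omitted variables are strongly dependent. If $U_1=\dots=U_K$, every leave-one-out variance is zero. For dependent variables we therefore add them one at a time. Let $\mathcal F_k$ be the $\sigma$-field generated by $U_1,\dots,U_k$.

**Definition 2.** For a probability $V=V(U)\in(0,1)$, let
$$a_k=\Phi^{-1}(\mathbb E[V\mid\mathcal F_k]),\quad \xi_k=a_k-\mathbb E[a_k\mid\mathcal F_{k-1}],\quad v_k=\mathbb E[\xi_k^2\mid\mathcal F_{k-1}].$$
Say $V$ is *sequentially $(\sigma,c)$-diffuse* if these conditional moments exist and, almost surely,
$$\prod_{k=1}^K(1+v_k)\le1+\sigma^2\qquad\text{and}\qquad\mathbb E[|\xi_k|^3\mid\mathcal F_{k-1}]\le c\,v_k\ \text{ for all }k.$$
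Constants also count as sequentially diffuse.

The second condition holds if $|\xi_k|\le c$. To read the first, note that $R_k^2=v_k/(1+v_k)$ is the latent-scale partial $R^2$ of $U_k$. The condition bounds the total $R^2$, which is $1-\prod_k(1-R_k^2)$, by $\sigma^2/(1+\sigma^2)$.

**Assumption A3** (Dependent omitted variables). $L=H=\Phi$ and $c\le1$. Given $W=w$, $\pi_1$ is sequentially $(\sigma,c)$-diffuse. If $\nu<\infty$, every $m_{x,y}$ is sequentially $(\nu,c)$-diffuse.

### The Normal Bounds

Let $Z\sim\mathcal N(0,1)$. For $p\in(0,1)$ and $q\in[0,1]$ define
$$\pi^*_p(z)=L(\alpha+\sigma z),\qquad m^*_q(z)=H(\beta+\nu z),$$
where $\alpha\in\mathbb R$ and $\beta\in[-\infty,\infty]$ are chosen so that $\mathbb E\pi_p^*(Z)=p$ and $\mathbb Em^*_q(Z)=q$. If $\nu=\infty$, let $m_q^*(z)=\mathbb 1\{z>\Phi^{-1}(1-q)\}$. Set
$$C^\pm(p,q)=\mathbb E[\pi_p^*(Z)\,m_q^*(\pm Z)].$$
The *normal bounds* solve (1) in this model:
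$$\underline\Psi(p,F)=\inf\{q\in[0,1]:C^+(p,q)\ge pF\},\qquad\overline\Psi(p,F)=\sup\{q\in[0,1]:C^-(p,q)\le pF\}.$$
This is the classical sensitivity analysis with one normal confounder, with intercepts that vary freely in $(x,y,w)$.

Let $N_\rho$ denote the Gaussian copula with correlation $\rho$. When $L=H=\Phi$,
$$C^\pm=N_{\pm\rho},\qquad\rho=\frac{\sigma}{\sqrt{1+\sigma^2}}\cdot\frac{\nu}{\sqrt{1+\nu^2}},\tag{2}$$
where the second factor is one if $\nu=\infty$. For a binary outcome this is the bivariate probit model.

## 3 Sharpness of the Normal Bounds

### 3.1 Bounds on Potential Outcome Distributions

Call $(L,\nu)$ *regular* if $\nu<\infty$ or $L$ is strictly increasing. Logit and probit treatment links are always regular.

**Theorem 1** (Independent omitted variables). There is a universal constant $A$ with the following property. Let $d(s)=Ac\log^2(2+s/c)$ for $s<\infty$, let $d(\infty)=0$, and let $\delta=d(\sigma)+d(\nu)$. Write $p=p_{x|w}$ and $F=F_{x|w}(y)$.

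1. (Validity) Every DGP that satisfies A1 and A2 has, for all $x$, $y$, and almost all $w$,
$$\underline\Psi(p,F-\delta/p)\le F_{Y_x|W}(y\mid w)\le\overline\Psi(p,F+\delta/p).$$
2. (Attainment) For each $x$, choose either $\underline\Psi$ or $\overline\Psi$. There is a sequence of DGPs satisfying A1 and A2 along which $F_{Y_x|W}(y\mid w)$ converges to the chosen bound at $(p,F)$, for all $(x,y,w)$ with $0<F<1$. If $(L,\nu)$ is regular, this also holds when $F\in\{0,1\}$.

The error $\delta$ does not depend on $K$, on the distributions of the $U_k$, or on the distribution of the data. Part 2 holds for every $c>0$, and binary omitted variables suffice for it.

**Theorem 2** (Dependent omitted variables). Both parts of Theorem 1 hold with A3 in place of A2 and with $d(s)=c\,[1+\log(1+2s^2/c^2)]$ for $s<\infty$. The bounds are those of the Gaussian copula in (2).

The next result shows that only the logarithms in Theorem 1 could be improved.

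**Proposition 1** (Rate). Let $L=H=\Phi$ and fix $\sigma=\nu\in(0,\infty)$. Part 1 of Theorem 1 is false if $\delta$ is replaced by any quantity that is $o(c)$ as $c\to0$.

### 3.2 Treatment Effect Bounds

Let $\underline F_x(y)=\mathbb E\,\underline\Psi(p_{x|W},F_{x|W}(y))$, and define $\overline F_x$ in the same way. The sharp bounds on a parameter are its infimum and supremum over the DGPs that satisfy the assumptions.

**Corollary 1.** Suppose A1 and either A2 or A3 hold, and $Y_0,Y_1$ lie in a known interval $[y_L,y_U]$. If $(L,\nu)$ is not regular, suppose also that $0<F_{x|w}(y)<1$ on $(y_L,y_U)$. As $c\to0$:

1. The sharp bounds on the average treatment effect (ATE) converge to
$$\left[\int_{y_L}^{y_U}(\underline F_0-\overline F_1)\,dy,\ \int_{y_L}^{y_U}(\overline F_0-\underline F_1)\,dy\right].$$
2. The sharp bounds on the average effect on the treated (ATT) converge to the values of $(\mathbb EY-y_U+\int_{y_L}^{y_U}F_0\,dy)/\mathbb P(X=1)$ at $F_0=\underline F_0$ and $F_0=\overline F_0$.
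3. Suppose each of $\underline F_0,\overline F_0,\underline F_1,\overline F_1$ is below $\tau$ to the left, and above $\tau$ to the right, of some point of $(y_L,y_U)$. Then the sharp bounds on the quantile treatment effect $Q_{Y_1}(\tau)-Q_{Y_0}(\tau)$ converge to
$$\left[\overline F_1^{-1}(\tau)-\underline F_0^{-1}(\tau),\ \underline F_1^{-1}(\tau)-\overline F_0^{-1}(\tau)\right].$$

The reduction is not special to these parameters. The whole joint distribution of treatment and potential outcomes is close to one generated by the parametric selection equation.

**Corollary 2.** Suppose A1 and either A2 or A3 hold, and $X\perp(Y_0,Y_1)\mid W,U$. Given $W=w$, one can construct $Z\sim\mathcal N(0,1)$ and $X'\in\{0,1\}$ jointly with $(Y_0,Y_1)$ so that
$$\mathbb P(X'=1\mid Z,Y_0,Y_1)=L(\alpha+\sigma Z)$$
for some $\alpha$, and the distributions of $(Y_0,Y_1,X')$ and $(Y_0,Y_1,X)$ are within $3d(\sigma)$ in total variation.

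### 3.3 Interpreting the Sensitivity Parameters

With the linear link, the terms in Definition 1 are $\mathbb E[\Delta_k^2\mid W,U_{-k}]$, where
$$\Delta_k=|\mathbb P(X=1\mid W,U)-\mathbb P(X=1\mid W,U_{-k})|.$$
This is the leave-one-out difference that Masten, Poirier, and Zhang tabulate for observed covariates. Theorem 1 says how to combine such benchmarks. Take their root sum of squares, and use it as the coefficient on a standard normal confounder.

For example, suppose each of $K$ independent omitted variables has $\Delta_k\le\Delta$, and outcomes are unrestricted. The latent propensity score can then move by as much as $K\Delta$, which is what a bound on its range must allow for. Our parameter is $\sigma=\Delta\sqrt K$.

The order $\sqrt K$ is elementary. The Efron–Stein and Cauchy–Schwarz inequalities bound the covariance between $X$ and a potential outcome event of probability $q$ by $\sigma\sqrt{q(1-q)}$. Theorem 1 gives the exact limit, which is at most $\sigma\phi(\Phi^{-1}(q))$. At $q=0.5$ these two expressions are $0.50\sigma$ and $0.40\sigma$. At $q=0.05$ they are $0.22\sigma$ and $0.10\sigma$.

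## 4 Estimation and Inference

Let $\Psi_{\sigma,t}$ equal $\underline\Psi$ with $\nu=t$ if $t\ge0$, and $\overline\Psi$ with $\nu=-t$ if $t<0$. For a fixed $B<\infty$ we estimate
$$\theta(x,y,\sigma,t)=\mathbb E\,\Psi_{\sigma,t}(p_{x|W},F_{x|W}(y))\qquad\text{on}\quad\mathcal I=\{0,1\}\times\mathbb R\times[0,B]\times[-B,B].$$
We use cross-fitting and a bias-corrected score, as in Chernozhukov et al. (2018). With $D=\mathbb 1\{X=x\}$, $p=p_{x|W}$ and $F=F_{x|W}(y)$, let
$$\psi=\Psi_{\sigma,t}(p,F)+\partial_p\Psi_{\sigma,t}(p,F)\,(D-p)+\partial_F\Psi_{\sigma,t}(p,F)\,\frac Dp\,(\mathbb 1\{Y\le y\}-F).$$
Split the sample into a fixed number of equal folds. Let $\widehat\psi_i$ be the score of observation $i$, with $(p,F)$ estimated from the other folds. Set $\widehat\theta=n^{-1}\sum_i\widehat\psi_i$.

**Assumption A4.**

1. The data are iid, $L$ is the logistic or normal cdf, and $H$ is the logistic cdf.
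2. For some $\varepsilon>0$, $p_{x|w}$ and $\widehat p_{x|w}$ lie in $[\varepsilon,1-\varepsilon]$. The estimate $\widehat F_{x|w}(y)$ lies in $[0,1]$ and is nondecreasing in $y$.
3. In the $L^2$ norm over $W$, $\|\widehat p_{x|W}-p_{x|W}\|+\sup_y\|\widehat F_{x|W}(y)-F_{x|W}(y)\|=o_p(n^{-1/4})$.

**Theorem 3** (Inference). Under A4, $\sqrt n(\widehat\theta-\theta)$ converges weakly in $\ell^\infty(\mathcal I)$ to a tight centered Gaussian process with the covariance function of $\psi$. Let $\zeta_i$ be independent random signs. Conditionally on the data, $n^{-1/2}\sum_i\zeta_i(\widehat\psi_i-\widehat\theta)$ converges weakly in probability to the same process.

The outcome may be discrete, continuous, or mixed, and the propensity score may have point masses. For bounded outcomes, integrating over $y$ gives inference on the ATE bounds uniformly in $(\sigma,\nu)$. Inverting a uniform band for $\theta$ gives bands for the quantile bounds.

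Theorem 3 concerns the normal bounds. Its proof shows that $\Psi_{\sigma,t}$ is Lipschitz in $F$. Hence under A1, A2 and A4, the sharp bounds on $F_{Y_x}$ for a given $c$ differ from the normal bounds by $O(\delta)$.

## 5 Conclusion

When no single omitted variable is important, it is enough to consider one normal confounder with a linear effect. The resulting bounds are attainable, and no diffuse mechanism of the same strength exceeds them by more than a vanishing error.

### 5.1 Extensions and Future Work

The results do not justify homogeneous treatment effects or parametric dependence on the covariates. They also do not cover one dominant confounder. Conditional $c$-dependence remains suited to that case, and Theorem 3 does not apply to its bounds. We have not computed the constant $A$, so Theorem 1 gives a rate rather than a numerical correction, whereas the error in Theorem 2 is explicit. Finally, we leave open the sharp bounds for dependent omitted variables under links other than the probit.

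## References

Altonji, J., T. Elder, and C. Taber (2005). Selection on observed and unobserved variables. *Journal of Political Economy* 113.

Balgi, S., J. Peña, and A. Daoud (2022). ρ-GNF: A copula-based sensitivity analysis to unobserved confounding using normalizing flows. arXiv:2209.07111.

Barbour, A. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. *Probability Theory and Related Fields* 72.

Bobkov, S. (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. *Annals of Probability* 25.

Bobkov, S., and F. Götze (1999). Discrete isoperimetric and Poincaré-type inequalities. *Probability Theory and Related Fields* 114.

Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. *Annals of Probability* 10.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Inventiones Mathematicae* 30.

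Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21.

Chernozhukov, V., C. Cinelli, W. Newey, A. Sharma, and V. Syrgkanis (2021). Long story short: Omitted variable bias in causal machine learning. arXiv:2112.13398.

Copas, J., and H. Li (1997). Inference for non-random samples. *JRSS B* 59.

De, A., E. Mossel, and J. Neeman (2016). Majority is stablest: Discrete and SoS. *Theory of Computing* 12.

Dong, J., A. Roth, and W. Su (2022). Gaussian differential privacy. *JRSS B* 84.

Dorn, J., and K. Guo (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *JASA* 118.

Dorn, J., K. Guo, and N. Kallus (2025). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. *JASA* 120.

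Gozlan, N., C. Roberto, P.-M. Samson, and P. Tetali (2017). Kantorovich duality for general transport costs and applications. *Journal of Functional Analysis* 273.

Imbens, G. (2003). Sensitivity to exogeneity assumptions in program evaluation. *American Economic Review* 93.

Jun, S. J., and F. Zincenko (2026). Sensitivity analysis for the average treatment effect under discrete unobserved confounders. arXiv:2606.22255.

Masten, M., and A. Poirier (2018). Identification of treatment effects under conditional partial independence. *Econometrica* 86.

Masten, M., A. Poirier, and M. Ren (2025). A general approach to relaxing unconfoundedness. arXiv:2501.15400.

Masten, M., A. Poirier, and L. Zhang (2020). Assessing sensitivity to unconfoundedness: Estimation and inference. arXiv:2012.15716.

Mossel, E., R. O'Donnell, and K. Oleszkiewicz (2010). Noise stability of functions with low influences. *Annals of Mathematics* 171.

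Rosenbaum, P., and D. Rubin (1983). Assessing sensitivity to an unobserved binary covariate in an observational study with binary outcome. *JRSS B* 45.

Sudakov, V., and B. Tsirelson (1978). Extremal properties of half-spaces for spherically invariant measures. *Journal of Soviet Mathematics* 9.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *JASA* 101.

Tran, L., A. Koskela, O. Räisä, and A. Honkela (2026). f-differential privacy filters: Validity and approximate solutions. arXiv:2602.06756.

van der Vaart, A. (1998). *Asymptotic Statistics*. Cambridge University Press.

van der Vaart, A., and J. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.

Zhang, B., and E. Tchetgen Tchetgen (2022). A semiparametric approach to model-based sensitivity analysis in observational studies. *JRSS A* 185.

## Appendix A. Comparison with a Normal Confounder

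For a random variable $V\in[0,1]$ with quantile function $Q_V$, let $\Lambda_V(s)=\int_{1-s}^1Q_V$. This function is concave, and
$$\Lambda_V(s)=\min_{t\in[0,1]}\{\mathbb E(V-t)_++ts\},\qquad\mathbb E(V-t)_+=\max_{s\in[0,1]}\{\Lambda_V(s)-ts\}.\tag{3}$$
The goal of this appendix is to bound $\Lambda_V$ for diffuse $V$.

### A.1 Independent Omitted Variables

In this subsection the $U_k$ are independent. Write $\mathbb E_k$ and $\operatorname{var}_k$ for the mean and variance over $U_k$ with the other coordinates fixed. Let $I=\phi\circ\Phi^{-1}$. It is concave, vanishes at 0 and 1, and satisfies $I'=-\Phi^{-1}$ and $I''=-1/I$.

**Lemma 1.** Let $V=V(U)\in(0,1)$. Suppose changing one argument changes $\log V$ and $\log(1-V)$ by at most $\eta$. Then
$$I(\mathbb EV)\le\mathbb E\Big(I(V)^2+e^\eta\sum_k\operatorname{var}_kV\Big)^{1/2}.$$

*Proof.* First let $K=1$ and $p=\mathbb EV$. Any $v$ in the convex hull of the range of $V$ has $v\ge e^{-\eta}p$ and $1-v\ge e^{-\eta}(1-p)$. By concavity, $I(v)\ge e^{-\eta}I(p)$. Taylor's theorem then gives
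$$0\le I(p)-\mathbb EI(V)\le \frac{e^\eta\operatorname{var}V}{2I(p)}.$$
Multiplying by $I(p)+\mathbb EI(V)\le2I(p)$ yields
$$I(p)^2\le(\mathbb EI(V))^2+e^\eta\operatorname{var}V.\tag{4}$$

For general $K$, let $V_k=\mathbb E[V\mid\mathcal F_k]$. Averaging preserves the hypothesis on $V$. Define
$$B_k=\Big(I(V_k)^2+e^\eta\sum_{j\le k}\operatorname{var}_jV_k\Big)^{1/2}.$$
The Euclidean norm is convex and $\operatorname{var}_kV_k$ does not depend on $U_k$. Hence
$$(\mathbb E_kB_k)^2\ge(\mathbb E_kI(V_k))^2+e^\eta\operatorname{var}_kV_k+e^\eta\sum_{j<k}\Big(\mathbb E_k\sqrt{\operatorname{var}_jV_k}\Big)^2.$$
By (4), the first two terms sum to at least $I(V_{k-1})^2$. By independence and Minkowski's inequality, $\mathbb E_k\sqrt{\operatorname{var}_jV_k}\ge\sqrt{\operatorname{var}_jV_{k-1}}$. Thus $\mathbb E_kB_k\ge B_{k-1}$, and $\mathbb EB_K\ge B_0=I(\mathbb EV)$. ∎

**Lemma 2.** Let $f$ be $(\sigma,c)$-diffuse and let $T=Q_f\circ\Phi$, so that $T(Z)$ has the distribution of $f$. There is a nondecreasing $\sigma$-Lipschitz function $g$ with
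$$\mathbb E|T(Z)-g(Z)|\le\tfrac12Ac\log^2(2+\sigma/c),$$
where $A$ is a universal constant.

*Proof.* The Efron–Stein inequality gives $\operatorname{var}f\le\sigma^2$, so a constant $g$ has error at most $\sigma$. We may therefore rescale to $\sigma=1$ and assume that $c$ is below a small universal constant. All $O(\cdot)$ terms have universal constants.

**Step 1: Setup.** Let $\ell=\log(1/c)$, $R=2\sqrt\ell$ and $M=4\sqrt\ell$. Then
$$c^3\le\Phi(-R)\le c^2,\qquad\phi(R+2)\ge c^3,\qquad\Phi(-M)\le\phi(M)\le c^8.$$
In particular,
$$\Phi(v+c^4)-\Phi(v)>2c^8\quad\text{and}\quad\Phi(v)-\Phi(v-c^4)>2c^8\qquad\text{for }|v|\le R+1.\tag{5}$$
Fix $-R\le z<z'\le R$ and put $a=T(z)$, $b=T(z')$. We will show that
$$b-a\le z'-z+O(c\ell^2).\tag{6}$$
We may assume $b-a\ge4Mc$. Since $\mathbb P(f\le a)$ and $\mathbb P(f\ge b)$ are at least $c^3$, Chebyshev's inequality gives $b-a\le2c^{-3/2}$.

For a bandwidth $h>0$ define
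$$G_h(t)=\mathbb E\,\Phi\Big(\frac{t-f}h\Big),\qquad z_h=\Phi^{-1}\circ G_h,\qquad s_h=\sqrt{1+h^2},\qquad\mu_h(t)=t-s_hz_h(t).$$
If $f$ were $\mathcal N(\mu,1)$, then $\mu_h(t)$ would equal $\mu$ for all $(t,h)$. We show that $\mu_h(t)$ barely increases along a path from $a$ to $b$ that uses small bandwidths near the ends and large ones in the middle.

Call $(t,h)$ *admissible* if $h\ge c$ and $a+Mh\le t\le b-Mh$. At such a point $s_h\le c^{-2}$, and $\Phi(z)-c^8\le G_h(t)\le\Phi(z')+c^8$. By (5),
$$z-c^4\le z_h(t)\le z'+c^4.\tag{7}$$

**Step 2: A fixed bandwidth.** We claim that at admissible points
$$\mu_h'(t)\le2Mc/h.\tag{8}$$
Let $S$ be $(t-f)/h$ truncated to $[-M,M]$, and let $V=\Phi(S)$. On $[-M,M]$ both $\phi/\Phi$ and $\phi/(1-\Phi)$ are at most $M+1$. So Lemma 1 applies with $\eta=(M+1)c/h$.

As one coordinate varies, $S$ stays in an interval of length at most $c/h$, on which $\phi$ varies by a factor of at most $e^\eta$. Hence $\operatorname{var}_kV\le e^{2\eta}\phi(S)^2\operatorname{var}_k(f)/h^2$. Since $I(V)=\phi(S)$, Lemma 1 gives
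$$I(\mathbb EV)\le e^{3\eta/2}\frac{s_h}h\,\mathbb E\phi(S)\le e^{3\eta/2}s_h\Big(G_h'(t)+\frac{c^8}h\Big).$$
We have $|\mathbb EV-G_h(t)|\le c^8$. By (5) and (7), $|I'|\le R+2$ between these two numbers. So $I(\mathbb EV)\ge\phi(z_h(t))-(R+2)c^8$. Now use $G_h'=\phi(z_h)z_h'$ and divide by $\phi(z_h(t))\ge c^3$:
$$s_hz_h'(t)\ge1-\tfrac32\eta-(R+2)c^5-c^3/h.$$
Since $h\le c^{-2}$ and $M$ is large, this proves (8).

**Step 3: Doubling the bandwidth.** Let
$$h_j=2^jc,\qquad t_j=a+2Mh_j,\qquad t_j'=b-2Mh_j.$$
Let $J\ge0$ be the largest integer with $4Mh_J\le b-a$. Then $J=O(\ell)$, and $(t_j,h_j)$ and $(t'_j,h_j)$ are admissible for $j\le J$.

Fix $j<J$ and write $h=h_j$. Since $8Mh\le b-a$, the pair $(t,h)$ is admissible for every $t$ in $[t_j,t_j+4Mh]$. The midpoint of this interval is $t_{j+1}$. Let $\bar\mu=\mu_h(t_j)+8M^2c$. By (8), $\mu_h\le\bar\mu$ on the interval, which means that
$$G_h(t)\ge\Phi\big((t-\bar\mu)/s_h\big)$$
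there. Now $G_{2h}(t_{j+1})=\mathbb E\,G_h(t_{j+1}+\sqrt3hZ)$, and the argument lies in the interval when $|Z|\le M$. Since $s_h^2+3h^2=s_{2h}^2$,
$$G_{2h}(t_{j+1})\ge\mathbb E\,\Phi\Big(\frac{t_{j+1}+\sqrt3hZ-\bar\mu}{s_h}\Big)-2c^8=\Phi\Big(\frac{t_{j+1}-\bar\mu}{s_{2h}}\Big)-2c^8.$$
Apply (5) at $v=z_{2h}(t_{j+1})$ and use $s_{2h}\le c^{-2}$. This gives $\mu_{2h}(t_{j+1})\le\bar\mu+c^2$, so
$$\mu_{h_{j+1}}(t_{j+1})\le\mu_{h_j}(t_j)+9M^2c.$$
On $[t_j'-4Mh,t_j']$, (8) gives $\mu_h\ge\mu_h(t'_j)-8M^2c$. The same argument with the inequalities reversed then gives
$$\mu_{h_j}(t_j')\le\mu_{h_{j+1}}(t_{j+1}')+9M^2c.$$
Finally, $0\le t_J'-t_J<4Mh_J$, so (8) gives $\mu_{h_J}(t_J')\le\mu_{h_J}(t_J)+8M^2c$.

Adding these $2J+1$ inequalities yields $\mu_c(t_0')\le\mu_c(t_0)+O(c\ell^2)$. By (7),
$$\mu_c(t_0)\le a-z+O(Mc),\qquad\mu_c(t_0')\ge b-z'-O(Mc).$$
This proves (6).

**Step 4: Construction of $g$.** Let $g(z)=\inf_{|v|\le R}\{T(v)+(z-v)_+\}$. It is nondecreasing and 1-Lipschitz. By (6) and monotonicity of $T$, $|T-g|=O(c\ell^2)$ on $[-R,R]$. For all $z$,
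$$|T(z)-g(z)|\le|T(z)-T(0)|+|z|+O(c\ell^2).$$
Since $T(0)$ is a median of $f$, $\mathbb E(T(Z)-T(0))^2\le2$. Also $\mathbb P(|Z|>R)\le2c^2$. By the Cauchy–Schwarz inequality, the event $|Z|>R$ contributes $O(c)$ to $\mathbb E|T(Z)-g(Z)|$. ∎

**Lemma 3.** Let $V$ be $(\sigma,c)$-diffuse on the scale of a link $L$, with mean in $(0,1)$. Let $V^*=L(\alpha+\sigma Z)$ have the same mean. Then $\Lambda_V\le\Lambda_{V^*}+d(\sigma)$, with $d$ as in Theorem 1.

*Proof.* If $V$ is constant, this follows from concavity of $\Lambda_{V^*}$. Otherwise $V$ has the distribution of $L(T(Z))$, and Lemma 2 gives $\mathbb E|L(T(Z))-L(g(Z))|\le d(\sigma)/2$.

Let $D(z)=L(g(z))-L(\alpha+\sigma z)$. Equality of the means gives $|\mathbb ED(Z)|\le d(\sigma)/2$. Since $g(z)-\sigma z$ is nonincreasing, $D$ is nonnegative to the left of some point of $[-\infty,\infty]$ and nonpositive to its right. So for every $z$,
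$$\mathbb E[D(Z)\mathbb 1\{Z>z\}]\le\max\{\mathbb ED(Z),0\}\le d(\sigma)/2.$$
With $z=\Phi^{-1}(1-s)$ we obtain $\Lambda_V(s)=\mathbb E[L(T(Z))\mathbb 1\{Z>z\}]\le\Lambda_{V^*}(s)+d(\sigma)$. ∎

### A.2 Dependent Omitted Variables

**Lemma 4.** Let $V$ be sequentially $(\sigma,c)$-diffuse with $c\le1$ and mean $p\in(0,1)$. Let $V^*=\Phi(\alpha+\sigma Z)$ have the same mean. Then $\Lambda_V\le\Lambda_{V^*}+d(\sigma)$, with $d$ as in Theorem 2.

*Proof.* By (3), it suffices to show that $\mathbb E\min(V,t)\ge\mathbb E\min(V^*,t)-d(\sigma)$ for $t\in(0,1)$.

Adding independent normal noise to the first coordinate of a bivariate normal vector shows that
$$\mathbb E\,N_\lambda\big(\Phi(a+\sqrt vZ),t\big)=N_{\lambda/\sqrt{1+v}}\big(\mathbb E\Phi(a+\sqrt vZ),t\big).\tag{9}$$
Since $N_1=\min$, this gives $\mathbb E\min(V^*,t)=N_{\lambda^*}(p,t)$ with $\lambda^*=(1+\sigma^2)^{-1/2}$. Define
$$V_k=\mathbb E[V\mid\mathcal F_k],\qquad\lambda_0=\lambda^*/\sqrt{1+c^2},\qquad\lambda_k=\lambda_{k-1}\sqrt{1+v_k}.$$
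Then $\lambda_k$ is $\mathcal F_{k-1}$-measurable and $\lambda_k^2\le1/(1+c^2)$.

**Step 1: One variable.** Condition on $\mathcal F_{k-1}$ and let $\bar a=\mathbb E[a_k\mid\mathcal F_{k-1}]$. The third moment condition and Jensen's inequality give $v_k\le c^2$. For any $g$ with a bounded third derivative, Taylor's theorem and $\mathbb E|Z|^3\le1.6$ give
$$|\mathbb Eg(\bar a+\xi_k)-\mathbb Eg(\bar a+\sqrt{v_k}Z)|\le\tfrac12cv_k\|g'''\|_\infty.\tag{10}$$
Take $g(a)=N_{\lambda_k}(\Phi(a),t)$. Then $g'(a)=\phi(a)\Phi(b-\kappa a)$, where $b$ is a constant and $\kappa=\lambda_k/\sqrt{1-\lambda_k^2}$. Since $|\phi|,|\phi''|\le0.4$ and $|\phi'|\le0.25$,
$$\|g'''\|_\infty\le0.4+0.2\kappa+0.1\kappa^2\le\frac{1}{2(1-\lambda_k^2)}.$$
Taking $g=\Phi$ in (10) shows that $|V_{k-1}-\mathbb E\Phi(\bar a+\sqrt{v_k}Z)|\le0.2cv_k$. A copula is 1-Lipschitz in each argument. Combining these facts with (9),
$$\mathbb E[N_{\lambda_k}(V_k,t)\mid\mathcal F_{k-1}]\ge N_{\lambda_{k-1}}(V_{k-1},t)-\frac{c\,v_k}{2(1-\lambda_k^2)}.$$

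**Step 2: Summing the errors.** Let $y_k=\lambda_k^{-2}-1$. Then $y_k\ge c^2$ and $y_0\le c^2+2\sigma^2$. Moreover,
$$\frac{v_k}{1-\lambda_k^2}=\frac{y_{k-1}}{y_k}-1=v_k\Big(1+\frac1{y_k}\Big)\le2.$$
Since $r\le2\log(1+r)$ on $[0,2]$, these terms sum to at most $2\log(y_0/y_K)\le2\log(1+2\sigma^2/c^2)$. Hence
$$\mathbb E\min(V,t)\ge\mathbb EN_{\lambda_K}(V,t)\ge N_{\lambda_0}(p,t)-c\log(1+2\sigma^2/c^2).$$
The derivative $\partial_\lambda N_\lambda$ is a bivariate normal density, so it is at most $(1-\lambda^2)^{-1/2}$. Therefore
$$N_{\lambda^*}(p,t)-N_{\lambda_0}(p,t)\le\arcsin\lambda^*-\arcsin\frac{\lambda^*}{\sqrt{1+c^2}}.$$
The right side increases in $\lambda^*$ and equals $\arctan c\le c$ at $\lambda^*=1$. ∎

## Appendix B. Proofs for Section 3

*Proof of Theorems 1 and 2.*

**Part 1: Validity.** Fix $(x,y,w)$. Let $\pi=\pi_x$, $m=m_{x,y}$ and $q=\mathbb Em$. Write $\pi^*=\pi_p^*(Z)$ and $m^*=m_q^*(Z)$. The links are symmetric, so $1-V$ is diffuse whenever $V$ is. In particular $\pi_0$ is diffuse. Lemma 3 or Lemma 4 gives
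$$\Lambda_\pi\le\Lambda_{\pi^*}+d(\sigma),\qquad\Lambda_m\le\Lambda_{m^*}+d(\nu).$$
The second inequality is trivial if $q\in\{0,1\}$. If $\nu=\infty$, it holds because $\Lambda_m(s)\le\min(s,q)=\Lambda_{m^*}(s)$.

For $V,V'\in[0,1]$ define the symmetric expression
$$\langle V,V'\rangle=\int_0^1Q_VQ_{V'}=\int_0^1\Lambda_V\big(\mathbb P(V'>t)\big)\,dt.$$
The Hardy–Littlewood inequality says that $\mathbb E[VV']\le\langle V,V'\rangle$. Replacing one argument at a time,
$$\mathbb E[\pi m]\le\langle\pi,m\rangle\le\langle\pi^*,m\rangle+d(\sigma)\le\langle\pi^*,m^*\rangle+\delta=C^+(p,q)+\delta.$$
Apply the same bound to $1-m$, and use $C^-(p,q)=p-C^+(p,1-q)$. By (1),
$$C^-(p,q)-\delta\le pF\le C^+(p,q)+\delta.\tag{11}$$
The functions $C^\pm(p,\cdot)$ are nondecreasing and 1-Lipschitz, so (11) is equivalent to the claim.

**Part 2: Construction.** Let the $U_k$ be iid and independent of $W$. Take random signs for Theorem 1 and standard normals for Theorem 2. Let $Z_K=K^{-1/2}\sum_kU_k$ and $\nu_K=\min(\nu,K^{1/4})$. Define $\pi^K_p$, $m^K_q$ and $C_K^\pm$ as in section 2, with $(Z_K,\nu_K)$ in place of $(Z,\nu)$.

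Since $H$ is strictly increasing, $C_K^\pm(p,\cdot)$ is a continuous increasing bijection from $[0,1]$ to $[0,p]$. In arm $x$, use the sign $+$ for the lower bound and $-$ for the upper bound. Let $q_K=q_K(x,y,w)$ solve
$$C_K^\pm(p_{x|w},q_K)=p_{x|w}F_{x|w}(y).$$
Given $W=w$ and $U$, draw $X,Y_0,Y_1$ independently with
$$\mathbb P(X=x\mid W,U)=\pi^K_{p_{x|w}}\big((2x-1)Z_K\big),\qquad\mathbb P(Y_x\le y\mid W,U)=m^K_{q_K}\big(\pm(2x-1)Z_K\big).$$
The two treatment probabilities sum to one by symmetry. The second expression is a cdf in $y$, because it is a continuous increasing function of $F_{x|w}(y)$ that fixes 0 and 1. So A1 holds. By (1), this DGP reproduces the observed distribution and has $F_{Y_x|W}(y\mid w)=q_K$.

Every nonconstant probability above has an index of the form $\alpha\pm sZ_K$ with $s\in\{\sigma,\nu_K\}$. For random signs this index is $(s,2s/\sqrt K)$-diffuse. For normal $U_k$, let $r_k^2=1+s^2(K-k)/K$. Then $\xi_k$ is normal with variance $v_k=s^2/(Kr_k^2)$. So
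$$\prod_k(1+v_k)=\prod_k\frac{r_{k-1}^2}{r_k^2}=1+s^2,\qquad\mathbb E|\xi_k|^3\le\frac{2s}{\sqrt K}\,v_k.$$
Thus A2 or A3 holds for all large $K$.

**Part 3: Convergence.** Realize $Z_K\to Z$ almost surely on one probability space. The intercepts of $\pi_p^K$ are bounded, and any limit point of them gives mean $p$. So $\pi_p^K(Z_K)\to\pi_p^*(Z)$ in $L^1$. The same holds for $m_q^K$ when $\nu<\infty$ and $0<q<1$.

When $\nu=\infty$, write $m^K_q(z)=H(\nu_K(z-z_K))$. Along any subsequence with $z_K\to z_\infty\in[-\infty,\infty]$, $m_q^K(Z_K)$ converges to $\mathbb 1\{Z>z_\infty\}$. This limit has mean $q$, so it is $m_q^*(Z)$. In all cases $C_K^\pm\to C^\pm$ pointwise.

It follows that $q_K$ converges to the chosen bound whenever $C^\pm(p,q)=pF$ has a unique solution. If $(L,\nu)$ is regular, $C^\pm(p,\cdot)$ is strictly increasing, so the solution is always unique. Otherwise $\nu=\infty$. Then $C^+(p,\cdot)$ is concave, $C^-(p,\cdot)$ is convex, and both increase from 0 to $p$. So the solution is unique for $0<F<1$. ∎

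*Proof of Proposition 1.* Let the $U_k$ be iid and bounded, with mean 0, variance 1, and third moment $\kappa_3>0$. Let $Z_K=K^{-1/2}\sum_kU_k$ and $r=\sqrt{1+\sigma^2}$. Take binary potential outcomes with
$$\pi_1=m_{1,0}=m_{0,0}=\Phi(ra+\sigma Z_K),\qquad a<0.$$
A2 holds with $c$ a constant multiple of $K^{-1/2}$, and $q=p$.

For $h$ with bounded derivatives of all orders, the Edgeworth expansion for smooth functions (Barbour 1986) is
$$\mathbb Eh(Z_K)=\mathbb Eh(Z)+\frac{\kappa_3}{6\sqrt K}\,\mathbb Eh'''(Z)+O(1/K).$$
Let $\rho=\sigma^2/r^2$, $\gamma=\kappa_3\sigma^3/(6r^3\sqrt K)$, and $D(a)=N_\rho(\Phi(a),\Phi(a))$. The expansion gives
$$p=\Phi(a)+\gamma\phi''(a)+O(1/K),\qquad pF=D(a)+\gamma D'''(a)+O(1/K).$$
We have $D'(a)=2\phi(a)\Phi(\omega a)$, where $\omega=\sqrt{(1-\rho)/(1+\rho)}$. Therefore
$$\begin{aligned}pF-C^+(p,p)&=\gamma\,[D'''(a)-2\Phi(\omega a)\phi''(a)]+O(1/K)\\&=-2\gamma a\omega(2+\omega^2)\phi(a)\phi(\omega a)+O(1/K).\end{aligned}$$
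This is positive and of exact order $c$. So (11) fails for large $K$ if $\delta=o(c)$. ∎

*Proof of Corollary 1.* By continuity of $C^\pm(p,\cdot)$, the bounds in part 1 of the theorems converge to $\underline\Psi(p,F)$ and $\overline\Psi(p,F)$ as $\delta\to0$. By dominated convergence, their averages over $W$ converge to $\underline F_x(y)$ and $\overline F_x(y)$.

For every $c$, the DGPs in part 2 have outcomes in $[y_L,y_U]$. They approach any chosen pair of these functions at every $y\in(y_L,y_U)$.

The first two claims now follow from $\mathbb EY_x=y_U-\int_{y_L}^{y_U}F_{Y_x}$ and $\text{ATT}=(\mathbb EY-\mathbb EY_0)/\mathbb P(X=1)$. For the third, pointwise convergence of nondecreasing functions implies convergence of their inverses at a level that the limit crosses at a single point. ∎

*Proof of Corollary 2.* Let $\pi=\pi_1$ and $\pi^*=\pi^*_{p_{1|w}}(Z)$. Gozlan et al. (2017, sections 2 and 3) show that, for integrable real random variables,
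$$\inf_{\text{couplings}}\mathbb E\big|\pi-\mathbb E[\pi^*\mid\pi]\big|=\sup\{\mathbb Eh(\pi)-\mathbb Eh(\pi^*):h\text{ convex and 1-Lipschitz}\}.$$
On $[0,1]$, such an $h$ is an affine function plus a mixture of the functions $(\cdot-t)_+$ with total mass at most 2. The means of $\pi$ and $\pi^*$ agree. So by (3) and Lemma 3 or 4, the supremum is at most $2d(\sigma)$.

Choose a coupling with cost at most $3d(\sigma)$. Extend it so that $Z\perp(U,Y_0,Y_1)\mid\pi$, and draw $X'$ with probability $\pi^*$. Then $\mathbb P(X'=1\mid U,Y_0,Y_1)=\mathbb E[\pi^*\mid\pi]$, while $\mathbb P(X=1\mid U,Y_0,Y_1)=\pi$. The total variation distance is at most the expected absolute difference of these probabilities. ∎

## Appendix C. Proof for Section 4

*Proof of Theorem 3.*

**Step 1: Smoothness up to the boundary.** Put $b=H(\beta)\in[0,1]$. For the logistic link,
$$H(\beta+tz)=R(b,t,z):=\frac{be^{tz}}{1-b+be^{tz}}.$$
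For $|t|\le B$ the denominator is at least $e^{-B|z|}$. So each derivative of $R$ in $(b,t)$ is bounded by $C'e^{C'|z|}$ for some constant $C'$, and we may differentiate under the expectation over $Z$. Also $\partial_bR>0$ on all of $[0,1]$.

The intercept $\alpha$ is smooth in $(p,\sigma)$ by the implicit function theorem. We have $\Psi_{\sigma,t}(p,F)=\mathbb ER(b,t,Z)$, where $b$ solves
$$\mathbb E[L(\alpha+\sigma Z)R(b,t,Z)]=pF.$$
By compactness, the $b$-derivative of the left side is bounded away from zero. Implicit differentiation shows that $\Psi$ has bounded first and second derivatives in $(p,F,\sigma,t)$ on $[\varepsilon,1-\varepsilon]\times[0,1]\times[0,B]\times[-B,B]$. Hence $\psi$ is a bounded Lipschitz function of $(p,F,\mathbb 1\{Y\le y\},\sigma,t)$.

**Step 2: Bias.** Fix a fold and condition on the other folds. With derivatives evaluated at $(\widehat p,\widehat F)$,
$$\mathbb E[\widehat\psi\mid W]=\Psi(\widehat p,\widehat F)+\partial_p\Psi\cdot(p-\widehat p)+\partial_F\Psi\cdot\frac p{\widehat p}\,(F-\widehat F).$$
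By Taylor's theorem, this differs from $\Psi(p,F)$ by at most a constant times $(\widehat p-p)^2+(\widehat F-F)^2$. By A4.3, the bias is $o_p(n^{-1/2})$ uniformly on $\mathcal I$.

**Step 3: Empirical processes.** Fix $r>0$. The function $y\mapsto\mathbb E[F_{x|W}(y)+\widehat F_{x|W}(y)+\mathbb 1\{Y\le y\}]$ is nondecreasing and bounded. So $\mathbb R$ splits into $O(r^{-2})$ points and open intervals, on each of which it varies by at most $r^2$.

Combine this partition with an $r$-grid for $(\sigma,t)$. By Step 1, the classes $\{\psi\}$, $\{\widehat\psi-\psi\}$ and $\{\zeta(\widehat\psi-\psi)\}$ are uniformly bounded and have $L^2$ bracketing numbers $O(r^{-4})$. The constants do not depend on the first step estimates. In particular $\{\psi\}$ is Donsker.

Lemma 19.36 of van der Vaart (1998) applies to a uniformly bounded class whose members have $L^2$ norm below $r$. It bounds the expected supremum of the empirical process by a constant times $J(r)\{1+J(r)/(r^2\sqrt n)\}$, where $J$ is the bracketing integral. Here $J(r)=O(r\sqrt{\log(1/r)})$ and $\sup_{\mathcal I}\|\widehat\psi-\psi\|=o_p(1)$. Letting $n\to\infty$ and then $r\to0$ shows that the empirical processes of the last two classes are $o_p(1)$.

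Summing over folds and using Step 2, uniformly on $\mathcal I$,
$$\sqrt n(\widehat\theta-\theta)=\frac1{\sqrt n}\sum_i(\psi_i-\theta)+o_p(1),\qquad\frac1{\sqrt n}\sum_i\zeta_i(\widehat\psi_i-\widehat\theta)=\frac1{\sqrt n}\sum_i\zeta_i(\psi_i-\theta)+o_p(1).$$
The first claim follows from the Donsker property. The second follows from the conditional multiplier central limit theorem (van der Vaart and Wellner 1996, theorem 2.9.6), under which the multiplier process of a Donsker class has the same limit, conditionally and in probability. ∎
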